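# A coarse Elmendorf theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a coarse analogue of Elmendorf's theorem for a finite group $G$. After inverting the fixed point equivalences, $G$-equivariant coarse motives are the same as diagrams of non-equivariant coarse motives on a finite category which enlarges the orbit category. On spaces of finite asymptotic dimension no inversion is needed, so there every equivariant coarse homology theory is computed from fixed points. We deduce Segal's localization theorem for all actions on such spaces, and answer a question of Bunke and Caputi in the case of finite groups.

## 1 Introduction

This paper concerns the structure of equivariant coarse homology theories for a finite group $G$. We work with the category $G\mathbf{BornCoarse}$ and the $\infty$-category $G\mathbf{Sp}\mathcal X$ of equivariant coarse motives from [BE], [BEKW].

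In equivariant topology, Elmendorf's theorem [El] identifies $G$-spaces, up to equivalence on all fixed point sets, with diagrams on the orbit category $G\mathbf{Orb}$. Segal's localization theorem [Se] is then reduced to a calculation on orbits.

Bunke and Caputi [BC] studied the coarse version of this picture. Having no coarse Elmendorf theorem, they proved localization for the special class of Bredon-style theories. They approximated a general theory $E$ by a comparison map $\beta_E\colon E^{\mathrm{Bredon}}\to E$ and asked when it is an equivalence [BC, Sec. 3.5]. They found that this already fails on the bounded space $G_{can,min}$. Their Segal theorems therefore assume that the space and its fixed point set are motivically built from orbits, which they verify for cones over $G$-CW complexes.

We supply the missing theorem. The first step is to enlarge the orbit category. The objects of the *coarse orbit category* $G\mathbf{Orb}_c$ are given by a subgroup $H$ of $G$ together with a family $\mathfrak f$ of subgroups of $H$. For an entourage $U$ of $X$, the corresponding fixed point set is
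$$X^{H,\mathfrak f}_U:=\{x\in X\mid (hx,x)\in U\text{ for all }h\in H,\ \ U[x]\cap X^K\neq\emptyset\text{ for all }K\in\mathfrak f\}.$$

**Theorem 1.1 (Coarse Elmendorf Theorem).** *There is an adjunction*
$$L:\mathbf{Fun}(G\mathbf{Orb}_c^{op},\mathbf{Sp}\mathcal X)\leftrightarrows G\mathbf{Sp}\mathcal X:\Phi$$
*in which $L$ is fully faithful, $\Phi$ preserves colimits, and $\Phi(X)(G/H,\mathfrak f)\simeq\operatorname{colim}_U\mathrm{Yo}(X_U^{H,\mathfrak f})$ for every $G$-bornological coarse space $X$. In particular, if $W$ is the class of morphisms inverted by $\Phi$, then*
$$G\mathbf{Sp}\mathcal X[W^{-1}]\simeq\mathbf{Fun}(G\mathbf{Orb}_c^{op},\mathbf{Sp}\mathcal X).$$

We call the objects in the image of $L$ *cellular*. They play the role of $G$-CW complexes. Our second theorem shows that they are abundant.

**Theorem 1.2.** *Every metric space of finite asymptotic dimension with an isometric $G$-action is cellular. The functor $\Phi$ restricts to an equivalence*
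$$G\mathbf{Sp}\mathcal X_{fd}\simeq\mathbf{Fun}(G\mathbf{Orb}_c^{op},\mathbf{Sp}\mathcal X_{fd})$$
*between the localizing subcategories generated by the spaces of finite asymptotic dimension.*

Neither bounded geometry nor any regularity of the fixed point sets is assumed. We first show that $X$ is cellular whenever the displacement of its points is detected by a controlled map to a finite-dimensional representation (Theorem 3.5). This puts no restriction on the dimension of $X$. We then construct such a map in finite asymptotic dimension (Theorem 3.6). This is a coarse counterpart of the Mostow–Palais embedding theorem [Mo], [Pa].

In Section 4 we determine when the comparison map of [BC] is an equivalence for all theories (Theorem 4.1). We also prove a localization theorem for arbitrary theories on cellular spaces (Theorem 4.3). It applies to topological and to algebraic coarse $K$-homology. Finally, an adaptation of Higson's expander argument [HLS] shows that some hypothesis is needed in Theorem 1.2. We do not treat infinite groups, and we do not have a geometric description of all cellular spaces.

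The sets $X^{H,\mathfrak f}_U$ with $\mathfrak f=\{1\}$ are the approximate fixed sets of Hambleton and Savin [HS]. They proved a Smith theorem for ordinary coarse homology in finite asymptotic dimension, assuming that these sets stabilize as $U$ grows. We pass to the colimit instead. Finite asymptotic dimension has been used at the motivic level before, in the work on coarse assembly maps in [BE], [BE2], which builds on [Wr]; see [BEKW2] for equivariant results on theories with transfers. Our arguments use no assembly maps, and no properties of a theory beyond the four axioms.

## 2 Fixed points and the coarse orbit category

### 2.1 Conventions

Throughout, $G$ is a finite group. An *equivariant coarse homology theory* is a functor from $G\mathbf{BornCoarse}$ to a cocomplete stable $\infty$-category which is coarsely invariant, excisive and $u$-continuous, and vanishes on flasque spaces [BEKW, Def. 3.10].

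We write $\mathrm{Yo}$ for the universal such theory, both for $G$ and for the trivial group. Its target $G\mathbf{Sp}\mathcal X$ is presentable and stable. Restriction along $\mathrm{Yo}$ identifies the $\infty$-category of colimit-preserving functors on $G\mathbf{Sp}\mathcal X$ with that of equivariant coarse homology theories [BEKW, Sec. 4.1]. For $Q$ in $G\mathbf{BornCoarse}$, the functor $A\mapsto\mathrm{Yo}(Q\otimes A)$ extends to a colimit-preserving functor $Q\otimes-\colon\mathbf{Sp}\mathcal X\to G\mathbf{Sp}\mathcal X$ [BEKW, Lem. 4.17].

We let $\mathcal C(X)$ be the filtered poset of invariant symmetric entourages of $X$ which contain the diagonal $\Delta$. For $U\in\mathcal C(X)$, the space $X_U$ is $X$ with the coarse structure generated by $U$. Subsets carry the induced structures. A coarse equivalence of $G$-spaces is required to have an equivariant inverse up to closeness.

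We use two direct consequences of excision and $u$-continuity.

- **(F1)** If $X$ is partitioned into finitely many invariant subsets, no two of which are joined by an entourage, then $\mathrm{Yo}(X)$ is the sum of their motives.
- **(F2)** If the coarse structure of $X$ is a filtered union of $G$-coarse structures $\mathcal C_i$, then $\mathrm{Yo}(X)\simeq\operatorname{colim}_i\mathrm{Yo}(X,\mathcal C_i)$.

### 2.2 The coarse orbit category

Let $S$ be a transitive $G$-set. A *family on $S$* is a collection $\mathfrak f=(\mathfrak f_s)_{s\in S}$, where $\mathfrak f_s$ is a non-empty set of subgroups of the stabilizer $G_s$ which is closed under taking subgroups, and $\mathfrak f_{gs}=g\mathfrak f_sg^{-1}$. A family on $G/H$ is thus the same as a family of subgroups of $H$. We write $all$ for the largest family on $S$.

**Definition 2.1.** The objects of $G\mathbf{Orb}_c$ are the pairs $P=(S,\mathfrak f)$. A morphism $(S,\mathfrak f)\to(S',\mathfrak f')$ is an equivariant map $\phi\colon S\to S'$ with $\mathfrak f_s\subseteq\mathfrak f'_{\phi(s)}$ for all $s$.

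Let $\Omega:=\bigsqcup_{K\le G}G/K$. For $P=(S,\mathfrak f)$ we define the finite $G$-set
$$|P|:=\{(s,\omega)\in S\times\Omega\mid G_\omega\in\mathfrak f_s\}.$$
The stabilizers of the points in the fibre over $s$ are exactly the members of $\mathfrak f_s$. We give $|P|$ the maximal bornology and the coarse structure generated by the relation $U_P$ of lying in the same fibre. Setting $|\phi|(s,\omega):=(\phi(s),\omega)$ gives a functor
$$|-|\colon G\mathbf{Orb}_c\to G\mathbf{BornCoarse}.$$
The projection $|S,all|\to S_{min,max}$ has an equivariant section, so it is a coarse equivalence.

**Example 2.2.** If $G$ has prime order, then $G\mathbf{Orb}_c$ has three isomorphism classes of objects. Up to coarse equivalence they give $G_{min,max}\to G_{can,min}\to *$. The middle object is not an orbit.

### 2.3 Motivic fixed points

Let $P$ be in $G\mathbf{Orb}_c$, let $X$ be in $G\mathbf{BornCoarse}$, and let $U\in\mathcal C(X)$.

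**Definition 2.3.** We let $X^P_U$ be the set of equivariant maps $f\colon|P|\to X$ with $(f\times f)(U_P)\subseteq U$. Its coarse structure is generated by the sets
$$V^P:=\{(f,f')\mid(f(o),f'(o))\in V\text{ for all }o\in|P|\},\qquad V\in\mathcal C(X).$$
A subset is bounded if the union of the images of its members is bounded. We set
$$\Phi^P(X):=\operatorname*{colim}_{U\in\mathcal C(X)}\mathrm{Yo}(X^P_U)\in\mathbf{Sp}\mathcal X.$$

To make this a functor, consider the category of pairs $(X,U)$ whose morphisms $t$ satisfy $(t\times t)(U)\subseteq U'$. On it, $X_U^P$ is functorial. The forgetful functor to $G\mathbf{BornCoarse}$ is a cocartesian fibration with fibres $\mathcal C(X)$, and $\Phi^P$ is the left Kan extension along it.

Since $G$ permutes the fibres of $|P|$ transitively, for $f,f'\in X_U^P$, any point $o\in|P|$ and $V\in\mathcal C(X)$ we have
$$f(|P|)\subseteq G\cdot U[f(o)],\qquad (f(o),f'(o))\in V\ \Rightarrow\ (f,f')\in(U\circ V\circ U)^P. \tag{2.1}$$

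**Lemma 2.4.** *For $P=(G/H,\mathfrak f)$ we have $\Phi^P(X)\simeq\operatorname{colim}_U\mathrm{Yo}(X_U^{H,\mathfrak f})$.*

*Proof.* Choose a point $o_0$ with trivial stabilizer in the fibre $F$ over $eH$. By (2.1), evaluation at $o_0$ is a coarse equivalence from $X_U^P$ onto its image $I_U\subseteq X$. Clearly $I_U\subseteq X^{H,\mathfrak f}_U$.

Conversely, let $x\in X_U^{H,\mathfrak f}$. Choose representatives $o_0,o_1,\dots$ of the $H$-orbits in $F$. Choose points $x_i\in U[x]$ fixed by $G_{o_i}$, with $x_0=x$. Then $go_i\mapsto gx_i$ is equivariant and maps $F$ into $U^2[x]$. Hence $X_U^{H,\mathfrak f}\subseteq I_{U^4}$, and the two colimits agree. ∎

**Proposition 2.5.** *The functor $\Phi^P$ is an equivariant coarse homology theory.*

*Proof.*

1. *Coarse invariance.* The entourages $\tilde U:=\{0,1\}^2\times U$ are cofinal for $\{0,1\}_{max,max}\otimes X$. The projection $(\{0,1\}_{max,max}\otimes X)^P_{\tilde U}\to X^P_U$ is a coarse equivalence, with inverse induced by $x\mapsto(0,x)$.

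2. *Excision.* We have $\Phi^P(\emptyset)\simeq0$. Let $(Z,(Y_i)_i)$ be an equivariant complementary pair, with $Z\cup Y_{i_0}=X$. The subspaces $(Y_i)_U^P$ form a big family in $X_U^P$. If $f$ does not take values in $Z$, then some value lies in $Y_{i_0}$. By (2.1), all its values then lie in $U[Y_{i_0}]$, which is contained in a fixed $Y_j$. So $(Z^P_U,((Y_i)^P_U)_i)$ is a complementary pair on $X_U^P$. Moreover $Z_U^P\cap(Y_i)_U^P=(Z\cap Y_i)_U^P$. Apply excision for $\mathrm{Yo}$ and take the colimit over $U$.

3. *Flasques.* Let $t\colon X\to X$ implement flasqueness. Since $\bigcup_n(t^n\times t^n)(U)$ is an entourage, the $U$ with $(t\times t)(U)\subseteq U$ are cofinal. For such $U$, composition with $t$ implements flasqueness of $X_U^P$.

4. *$u$-continuity.* By cofinality,
$$\operatorname*{colim}_V\Phi^P(X_V)\simeq\operatorname*{colim}_U\operatorname*{colim}_{V\supseteq U}\mathrm{Yo}((X_V)^P_U).$$
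For fixed $U$, the spaces $(X_V)_U^P$ have the same underlying set and bornology as $X^P_U$, and their coarse structures exhaust that of $X_U^P$. Now use (F2). ∎

We also write $\Phi^P$ for the colimit-preserving extension $G\mathbf{Sp}\mathcal X\to\mathbf{Sp}\mathcal X$.

**Proposition 2.6.** *The functor $\Phi^P$ is right adjoint to $|P|\otimes-$.*

*Proof.* For $A$ in $\mathbf{BornCoarse}$ and a pair $(X,U)$, consider the maps
$$\eta\colon A\to(|P|\otimes A)^P_{U_P\times\Delta},\quad a\mapsto(o\mapsto(o,a)),$$
$$\epsilon\colon|P|\otimes X^P_U\to X,\quad(o,f)\mapsto f(o).$$
Both are morphisms; for $\epsilon$, properness follows from (2.1). They are natural in $A$ and in $(X,U)$, respectively. By the universal properties of $\mathrm{Yo}$ and of the Kan extension, they induce transformations $\mathrm{id}\to\Phi^P(|P|\otimes-)$ and $|P|\otimes\Phi^P\to\mathrm{id}$.

By the same universal properties, the triangle identities may be checked on spaces $A$ and on pairs $(X,U)$. Note that $\epsilon$ is a morphism of pairs $(|P|\otimes X^P_U,U_P\times\Delta)\to(X,U)$. The two composites in question are
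$$|P|\otimes A\to|P|\otimes(|P|\otimes A)^P_{U_P\times\Delta}\to|P|\otimes A,$$
$$X_U^P\to(|P|\otimes X_U^P)^P_{U_P\times\Delta}\to X_U^P.$$
Both are identity maps. ∎

**Lemma 2.7.** *For $P,P'$ in $G\mathbf{Orb}_c$ and $A$ in $\mathbf{Sp}\mathcal X$, the adjoints of the maps $|\phi|\otimes A$ induce an equivalence*
$$\bigoplus_{\phi\in\mathrm{Hom}(P,P')}A\xrightarrow{\ \simeq\ }\Phi^P(|P'|\otimes A).$$

*Proof.* Both sides are exact and preserve colimits, so we may assume that $A$ is a space. Write $P=(S,\mathfrak f)$ and $P'=(S',\mathfrak f')$, and consider the cofinal entourages $U=U_{P'}\times V$.

Let $f=(f_1,f_2)$ be in $(|P'|\otimes A)^P_U$. Then $f_1$ covers an equivariant map $\phi\colon S\to S'$. Every $K\in\mathfrak f_s$ fixes a point over $s$, and hence a point over $\phi(s)$. So $K\in\mathfrak f'_{\phi(s)}$, and $\phi$ is a morphism $P\to P'$.

Maps covering different morphisms are not joined by any entourage. On the piece belonging to $\phi$, the maps $f\mapsto f_2(o)$, for a fixed $o\in|P|$, and $a\mapsto(|\phi|,a)$ are inverse coarse equivalences. Indeed, $f_2$ is $G$-invariant, so all its values are $V$-close to $f_2(o)$. The assertion follows from (F1). ∎

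### 2.4 The Coarse Elmendorf Theorem

For $D\colon G\mathbf{Orb}_c^{op}\to\mathbf{Sp}\mathcal X$ we define
$$L(D):=\int^{P\in G\mathbf{Orb}_c}|P|\otimes D(P).$$

*Proof of Theorem 1.1.* The functor $L$ preserves colimits, so it has a right adjoint $\Phi$. Let $F_P(A):=\mathrm{Hom}(-,P)\otimes A$ be the left adjoint of evaluation at $P$. The co-Yoneda lemma gives $LF_P\simeq|P|\otimes-$. Passing to right adjoints and using Proposition 2.6, we get $\Phi(X)(P)\simeq\Phi^P(X)$. Hence $\Phi$ preserves colimits, and Lemma 2.4 describes its values.

The unit $F_{P'}(A)\to\Phi LF_{P'}(A)$, evaluated at $P$, is the equivalence of Lemma 2.7. The diagrams $F_{P'}(A)$ generate the functor category under colimits, and $\Phi L$ preserves colimits. So the unit is an equivalence, and $L$ is fully faithful. Finally, a functor with a fully faithful left adjoint is the localization at the morphisms which it inverts. ∎

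**Definition 2.8.** A motive $X$ is *cellular* if the counit $L\Phi(X)\to X$ is an equivalence. A space is cellular if its motive is.

The cellular motives form the localizing subcategory generated by the *cells* $|P|\otimes A$ with $A$ in $\mathbf{BornCoarse}$.

**Corollary 2.9.**

1. *A morphism in $W$ between cellular motives is an equivalence.*
2. *For every equivariant coarse homology theory $E$ and every cellular $X$,*
$$E(X)\simeq\int^{P\in G\mathbf{Orb}_c}E\big(|P|\otimes\Phi^P(X)\big).$$
3. *The equivariant coarse homology theories which invert $W$ are equivalent to the functors from $G\mathbf{Orb}_c$ to non-equivariant coarse homology theories.*

*Proof.* The first two assertions follow from $X\simeq L\Phi(X)$. The counit belongs to $W$, so the theories in 3 correspond to the colimit-preserving functors on $\mathbf{Fun}(G\mathbf{Orb}_c^{op},\mathbf{Sp}\mathcal X)$. By restriction along the $F_P$, these correspond to functors from $G\mathbf{Orb}_c$ to the colimit-preserving functors on $\mathbf{Sp}\mathcal X$. ∎

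## 3 Cellular spaces

### 3.1 Elementary spaces

We call a map from a coarse space to a set *locally constant* if it takes the same value on any two points joined by an entourage.

**Definition 3.1.** A $G$-bornological coarse space $X$ is *elementary* if there is a locally constant equivariant map $p\colon X\to S$ to a finite $G$-set such that
$$D_p:=\{(gx,x)\mid g\in G,\ x\in X,\ p(gx)=p(x)\}$$
is an entourage.

Invariant subspaces of elementary spaces are elementary.

**Proposition 3.2.** *Elementary spaces are cellular.*

*Proof.* By (F1) we may assume that $S$ is transitive. Let $A:=X/G$, with the images of the entourages and of the bounded subsets of $X$ as its structures.

Suppose that $p(x)=p(x')$ and that $(Gx,Gx')$ lies in the image of $U\in\mathcal C(X)$. Then $(x,gx')\in U$ for some $g$, and $p(gx')=p(x')$. Hence $(x,x')\in U\circ D_p$. This shows that both structures of $X$ are pulled back along $X\to S_{min,max}\otimes A$.

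For a subset $B\subseteq A$ and a function $\tau$ from $B$ to the families on $S$, we define
$$X[\tau]:=\{(s,\omega,a)\mid a\in B,\ G_\omega\in\tau(a)_s\}\subseteq|S,all|\otimes A.$$
Its structures are also pulled back from $S_{min,max}\otimes A$.

Let $\tau_X(a)_s$ consist of the subgroups which fix some point of the orbit $a$ lying over $s$. By choosing images of orbit representatives, we obtain equivariant maps $X\rightleftarrows X[\tau_X]$ over $S\times A$. They are inverse coarse equivalences. It therefore suffices to show that every $X[\tau]$ is cellular.

We may assume $B\ne\emptyset$. Set $\mathfrak b(\tau):=\bigcap_a\tau(a)$. We use downward induction on $\mathfrak b(\tau)$ in the finite poset of families on $S$, and for fixed $\mathfrak b(\tau)$ induction on the number of values of $\tau$.

If $\tau$ is constant, then $X[\tau]$ is a cell. Otherwise choose a value $\mathfrak f\neq\mathfrak b(\tau)$, and put $B_0:=\tau^{-1}(\mathfrak f)$ and $B_1:=B\setminus B_0$. Consider the equivariant complementary pair
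$$\big(X[\tau|_{B_1}],\ (X[\tau|_{V[B_0]}])_{V\in\mathcal C(B)}\big).$$
On $B_1$ and on $B_1\cap V[B_0]$, the function $\tau$ has fewer values, and their intersection contains $\mathfrak b(\tau)$. So the corresponding spaces are cellular by induction.

On $V[B_0]$ define $\tau'(a):=\tau(a)\cup\mathfrak f$. For each $a\in V[B_0]$ choose a point $a_0\in B_0$ which is $V$-close to $a$. Sending every $(s,\omega,a)\in X[\tau']\setminus X[\tau]$ to $(s,\omega,a_0)$ defines an equivariant retraction of $X[\tau']$ onto $X[\tau|_{V[B_0]}]$ which is close to the identity. So these two spaces are coarsely equivalent. Since $\mathfrak b(\tau')\supseteq\mathfrak f\supsetneq\mathfrak b(\tau)$, they are cellular by induction. Excision finishes the proof. ∎

### 3.2 Actions of finite type

**Definition 3.3.** A $G$-bornological coarse space $X$ has *finite type* if there are

1. a locally constant equivariant map $p\colon X\to S$ to a finite $G$-set, and
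2. a controlled equivariant map $f\colon X\to V$ to a finite-dimensional orthogonal representation,

such that for every $r\geq 0$ the set
$$\{(gx,x)\mid g\in G,\ x\in X,\ p(gx)=p(x),\ \|f(gx)-f(x)\|\le r\}$$
is an entourage. The map $f$ need not be proper.

**Example 3.4.** The space $V\otimes A$ has finite type for every $A$ with trivial action. So does the double of any metric space along a non-empty subspace, with the flip action. Here $f$ is the signed distance to the subspace.

**Theorem 3.5.** *Spaces of finite type are cellular.*

*Proof.* Choose a non-empty finite spanning set $\Lambda\subseteq V^*$ which is invariant under $G$ and under $\lambda\mapsto-\lambda$. The set
$$\mathcal L:=\{\lambda\circ g-\lambda\mid\lambda\in\Lambda,\ g\in G\}\subseteq V^*$$
is finite and $G$-invariant. Let $N$ be its cardinality, and abbreviate $\ell(x):=\ell(f(x))$ for $\ell\in\mathcal L$. By Definition 3.3, for every $r\ge0$ the set
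$$D_r:=\{(gx,x)\mid p(gx)=p(x),\ (\lambda\circ g-\lambda)(x)\le r\text{ for all }\lambda\in\Lambda\}$$
is an entourage.

*Step 1: a finite filtration.* Let $\rho_1(x)\ge\dots\ge\rho_N(x)$ be the numbers $\ell(x)$, $\ell\in\mathcal L$, in decreasing order. The functions $\rho_k$ are invariant and controlled. For $r\geq0$ put
$$X_{k,r}:=\{\rho_{k+1}\le r\}\quad(0\le k<N),\qquad X_{N,r}:=X,\qquad M_k:=\operatorname*{colim}_r\mathrm{Yo}(X_{k,r}).$$
On $X_{0,r}$ we have $D_p\subseteq D_r$, so this space is elementary and $M_0$ is cellular. Since $M_N=\mathrm{Yo}(X)$, it remains to treat the cofibres of $M_{k-1}\to M_k$.

Fix $k\geq1$ and write $\rho:=\rho_k$. For an invariant subset $T$, possibly equipped with a smaller coarse structure, define
$$M(T):=\mathrm{Cofib}\Big(\operatorname*{colim}_s\mathrm{Yo}(T\cap\{\rho\le s\})\to\mathrm{Yo}(T)\Big).$$
By cofinality of the diagonal $r=s$, we have $M_k/M_{k-1}\simeq\operatorname{colim}_rM(X_{k,r})$. We now also fix $r$.

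*Step 2: reduction to sparse subsets.* Call an invariant subset $T\subseteq X_{k,r}$ *sparse* if for every $c$ there are arbitrarily large $s$ with $\rho(T)\cap[s,s+c]=\emptyset$. Let $I:=\bigcup_{n\geq 1\text{ odd}}[n^2,(n+1)^2]$, and set
$$Z:=\{x\in X_{k,r}\mid\rho(x)\notin I\},\qquad Y_c:=\{x\in X_{k,r}\mid\mathrm{dist}(\rho(x),I)\le c\}.$$
Then $(Z,(Y_c)_c)$ is an equivariant complementary pair, and it restricts to one on each subspace $\{\rho\le s\}$. Hence $M(X_{k,r})$ is the pushout of
$$M(Z)\leftarrow\operatorname*{colim}_cM(Z\cap Y_c)\to\operatorname*{colim}_cM(Y_c).$$
The sets $Z$, $Y_c$ and $Z\cap Y_c$ are all sparse. So it suffices to show that $M(T)$ is cellular for sparse $T$.

*Step 3: sparse subsets.* By (F2) we have $M(T)\simeq\operatorname{colim}_UM(T_U)$, where $U$ runs over the members of $\mathcal C(T)$ containing $D_r\cap(T\times T)$.

Fix such a $U$. Choose $c$ with $|\ell(x)-\ell(x')|\le c$ for all $(x,x')\in U$ and all $\ell\in\mathcal L$. Then $\rho$ also varies by at most $c$ along $U$. Choose $s>r+c$ such that $\rho(T)$ misses $[s,s+c]$. No pair in $U$ joins $T':=T\cap\{\rho>s\}$ to its complement. Giving $T'$ the structure induced from $T_U$, we get $M(T_U)\simeq M(T')$ from (F1).

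We claim that $T'$ is elementary. For $x\in T'$ let
$$J(x):=\{\ell\in\mathcal L\mid\ell(x)>r\}.$$
This set has exactly $k$ elements, and each of them satisfies $\ell(x)>s$. If $(x,x')\in U$, then $J(x)\subseteq J(x')$ because $s-c>r$, and so $J(x)=J(x')$. Thus $(p,J)$ is a locally constant equivariant map from $T'$ to a finite $G$-set.

Suppose that $g$, of order $m$, fixes $(p(x),J(x))$. If some $\ell=\lambda\circ g-\lambda$ belonged to $J(x)$, then so would all $\ell\circ g^j$. They would all be positive at $x$, which is impossible since
$$\sum_{j=0}^{m-1}\ell\circ g^j=0.$$
Hence $(gx,x)\in D_r\cap(T\times T)\subseteq U$. This proves the claim.

By Proposition 3.2, the space $T'$ and all its invariant subspaces are cellular. Therefore $M(T')$ is cellular. ∎

### 3.3 Spaces of finite asymptotic dimension

We allow metrics to take the value $\infty$, and we allow any invariant bornology compatible with the metric coarse structure. A space has asymptotic dimension at most $n$ if for every $j\geq1$ it is covered by $n+1$ families $\mathcal U_j^0,\dots,\mathcal U_j^n$ of non-empty subsets, such that all members have diameter at most some $m_j<\infty$ and distinct members of one family have distance greater than $2j$.

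**Theorem 3.6 (Coarse Mostow–Palais Theorem).** *A metric space $X$ of finite asymptotic dimension with an isometric $G$-action has finite type.*

*Proof.* Choose an equivariant, stabilizer-preserving map from the $G$-set of coarse components of $X$ to $\Omega$, and let $p\colon X\to\Omega$ be the induced map. Then $p(gx)=p(x)$ if and only if $d(gx,x)<\infty$.

Choose covers as above, a total order on each $\mathcal U_j^i$, and numbers $R_j$ with
$$R_j>m_j+j,\qquad R_{j+1}>R_j+2j+2.$$
Put $\theta_j(t):=\max\{0,\,j-\mathrm{dist}(t,[R_j,R_{j+1}])\}$ and $\theta_j(\infty):=0$. The functions $\theta_j$ with $j$ of a fixed parity have disjoint supports.

Fix $g\in G$ and let $\delta(x):=d(gx,x)$, so that $\delta(gx)=\delta(x)$. For $Y\in\mathcal U_j^i$ define
$$b_{j,Y}(x):=\min\big\{\theta_j(\delta(x)),\ \max\{0,\,j-d(x,Y)\}\big\}.$$
This function is $2$-Lipschitz on each coarse component. For a parity $e$ and $0\le i\le n$, we set
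$$\chi_{e,i}(x):=\sum_{j\equiv e}\ \sum_{Y\in\mathcal U_j^i}b_{j,Y}(x),$$
$$\psi_{e,i}(x):=\sum_{j\equiv e}\ \sum_{Y,Y'\in\mathcal U^i_j}\mathrm{sgn}(Y,Y')\min\{b_{j,Y}(x),b_{j,Y'}(gx)\}.$$
Here $\mathrm{sgn}(Y,Y')$ is $1$, $0$ or $-1$ according as $Y<Y'$, $Y=Y'$ or $Y>Y'$. In each sum, at most one term is non-zero at any given point. So both functions are $4$-Lipschitz on each coarse component.

Let $\varphi\colon X\to\mathbb R^q$ have as its coordinates all these functions, for all $g$, $e$ and $i$. Define
$$f(x):=(\varphi(h^{-1}x))_{h\in G}\in\mathbb R[G]\otimes\mathbb R^q.$$
The map $f$ is equivariant and controlled. We claim that
$$R_j\le d(gx,x)\le R_{j+1}\quad\Longrightarrow\quad\|f(gx)-f(x)\|\ge\frac j{2|G|}. \tag{3.1}$$
This implies the condition in Definition 3.3.

Choose $i$ such that $x$ lies in a member of $\mathcal U_j^i$. Let $\chi$ and $\psi$ be the functions belonging to $g$, to $i$, and to the parity of $j$. Then $\chi(x)=j$. If $\chi(g^tx)\le j/2$ for some $t$, then $\chi$ varies by at least $j/2$ on the $\langle g\rangle$-orbit of $x$.

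Otherwise, for each $t$ there is a unique $Y_t\in\mathcal U_j^i$ with $d(g^tx,Y_t)<j/2$. We have $Y_t\ne Y_{t+1}$, since $\delta(x)>m_j+j$. The sequence $(Y_t)$ is periodic, so $\mathrm{sgn}(Y_t,Y_{t+1})$ takes both values $1$ and $-1$. The number $\psi(g^tx)$ has this sign, and absolute value greater than $j/2$. So in this case $\psi$ varies by at least $j$ on the orbit.

In both cases, $\|\varphi(g^{t+1}x)-\varphi(g^tx)\|\geq j/(2|G|)$ for some $t$. This vector is the component of $f(gx)-f(x)$ at $h=g^{-t}$, which proves (3.1). ∎

*Proof of Theorem 1.2.* The first assertion follows from Theorems 3.5 and 3.6. So the counit is an equivalence on $G\mathbf{Sp}\mathcal X_{fd}$. By Lemma 2.4, each $\Phi^P(X)$ is a colimit of motives of subspaces of $X$, so $\Phi^P$ maps $G\mathbf{Sp}\mathcal X_{fd}$ to $\mathbf{Sp}\mathcal X_{fd}$. Conversely, $|P|\otimes A$ has finite asymptotic dimension if $A$ does, so $L$ maps diagrams in $\mathbf{Sp}\mathcal X_{fd}$ to $G\mathbf{Sp}\mathcal X_{fd}$. The unit is an equivalence by Theorem 1.1. ∎

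**Remark 3.7.** The coarse structure of $X_U$ comes from the invariant path metric defined by $U$. By $u$-continuity, an arbitrary $G$-bornological coarse space $X$ is therefore cellular as soon as $X_U$ has finite asymptotic dimension for a cofinal set of entourages $U$.

## 4 Localization for coarse homology theories

### 4.1 The Bredon-style approximation

Let $X$ be a $G$-bornological coarse space. For $S$ in $G\mathbf{Orb}$, let $X^{(S)}:=\mathrm{Hom}_G(S,X)$, with the structures induced by evaluation at a point. The comparison map of [BC, Sec. 3.5] is $\beta_{E,X}=E(e_X)$, where
$$e_X\colon\int^{S\in G\mathbf{Orb}}S_{min,max}\otimes\mathrm{Yo}(X^{(S)})\to\mathrm{Yo}(X)$$
is induced by evaluation.

**Theorem 4.1.** *The following are equivalent.*

1. *The map $\beta_{E,X}$ is an equivalence for every equivariant coarse homology theory $E$.*
2. *The space $X$ is cellular, and for every subgroup $H$ and every family $\mathfrak f$ of subgroups of $H$ the inclusions induce an equivalence*
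$$\mathrm{Yo}(X^H)\to\operatorname*{colim}_U\mathrm{Yo}(X_U^{H,\mathfrak f}).$$

*Proof.* By universality of $\mathrm{Yo}$, assertion 1 says that $e_X$ is an equivalence. The domain of $e_X$ is cellular. By Corollary 2.9, assertion 1 thus holds if and only if $X$ is cellular and $\Phi^P(e_X)$ is an equivalence for every $P=(T,\mathfrak f)$.

Let $\pi\colon|P|\to T$ be the projection. The morphisms
$$\mathrm{Hom}_G(T,S)_{min,max}\otimes A\to(S_{min,max}\otimes A)^P_\Delta,\qquad(\phi,a)\mapsto(\phi\circ\pi,a),$$
are natural in $S$ and $A$. By Lemma 2.7 for $P'=(S,all)$, they induce equivalences
$$\mathrm{Hom}_G(T,S)\otimes\mathrm{Yo}(A)\simeq\Phi^P(S_{min,max}\otimes A).$$
Since $\Phi^P$ preserves colimits, the co-Yoneda lemma identifies $\Phi^P(e_X)$ with the map $\mathrm{Yo}(X^{(T)})\to\Phi^P(X)$ given by precomposition with $\pi$. For $T=G/H$, Lemma 2.4 identifies this with the map in assertion 2. ∎

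**Example 4.2.** Let $X$ be a complete CAT(0) space of finite asymptotic dimension with an isometric $G$-action. The circumcentre of an $H$-orbit is $H$-fixed, so each inclusion $X^H\to X_U^{H,\mathfrak f}$ is a coarse equivalence. Hence $E^{\mathrm{Bredon}}(X)\simeq E(X)$ for every $E$.

For $G\neq1$, the space $X=G_{can,min}$ is cellular, but $X^G$ is empty while $X_U^{G,\{1\}}=X$ for large $U$. This explains the counterexample in [BC].

### 4.2 The localization theorem

Let $\mathcal F$ be a family of subgroups of $G$. For $U\in\mathcal C(X)$ we consider the invariant subset
$$X_U^{[\mathcal F]}:=\{x\in X\mid\text{there is a subgroup }H\notin\mathcal F\text{ with }(hx,x)\in U\text{ for all }h\in H\}.$$
Let $E$ be an equivariant coarse homology theory.

**Theorem 4.3.** *Assume:*

1. *The space $X$ is cellular.*
2. *$E(|S,\mathfrak f|\otimes A)\simeq0$ for every space $A$ and every $(S,\mathfrak f)$ such that the stabilizers of $S$ belong to $\mathcal F$.*

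*Then the inclusions induce an equivalence*
$$\operatorname*{colim}_{U}E(X_U^{[\mathcal F]})\xrightarrow{\ \simeq\ }E(X).$$

*Proof.* As for $\Phi^P$, the left-hand side is a functor of $X$. We check that it is an equivariant coarse homology theory.

- For coarse invariance, use $(\{0,1\}_{max,max}\otimes X)^{[\mathcal F]}_{\tilde U}=\{0,1\}_{max,max}\otimes X_U^{[\mathcal F]}$.
- For excision, intersect a complementary pair with $X_U^{[\mathcal F]}$, and use $Z_U^{[\mathcal F]}=Z\cap X_U^{[\mathcal F]}$ for invariant $Z$.
- The remaining two axioms follow exactly as in parts 3 and 4 of the proof of Proposition 2.5.

It therefore suffices to consider a cell $X=|S,\mathfrak f|\otimes A$. If the stabilizers of $S$ are not in $\mathcal F$, then $X_U^{[\mathcal F]}=X$ for large $U$. If they are in $\mathcal F$, then $X_U^{[\mathcal F]}=\emptyset$ for all $U$, and $E(X)\simeq0$ by assumption. ∎

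Let $\gamma$ be a conjugacy class of $G$. Let $(\gamma)$ be the prime ideal of the representation ring $R(G)$ consisting of the elements whose character vanishes on $\gamma$. We set
$$X_U^\gamma:=\{x\in X\mid(gx,x)\in U\text{ for some }g\in\gamma\}.$$
We write $K\mathcal X^G$ for equivariant coarse topological $K$-homology, and $K\mathbf A\mathcal X^G$ for equivariant coarse algebraic $K$-homology with coefficients in a symmetric monoidal additive category $\mathbf A$ enriched over $\mathbb C$. For $T$ in $G\mathbf{Sp}\mathcal X$ we put $E_T:=E(T\otimes-)$.

**Corollary 4.4 (Coarse Segal Localization Theorem).** *Let $E$ be $K\mathcal X^G$ or $K\mathbf A\mathcal X^G$, and let $T$ be any motive. If $X$ has finite asymptotic dimension, or has finite type, or more generally is cellular, then*
$$\operatorname*{colim}_UE_{T,(\gamma)}(X_U^\gamma)\xrightarrow{\ \simeq\ }E_{T,(\gamma)}(X).$$

*Proof.* Let $\mathcal F$ be the family of subgroups disjoint from $\gamma$. We have $X_U^{[\mathcal F]}\subseteq X_U^\gamma\subseteq X^{[\mathcal F]}_{U^{|G|}}$, so the two colimits agree.

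It is shown in [BC, Sec. 4.2 and 4.3] that
$$E_{(\gamma)}((G/K)_{min,max}\otimes Q)\simeq0$$
for all $K\in\mathcal F$ and all $Q$ in $G\mathbf{BornCoarse}$. By passing to colimits, the same holds for $E_{T,(\gamma)}$. The graph of the projection $|S,\mathfrak f|\to S$ exhibits $|S,\mathfrak f|\otimes A$ as a retract of $S_{min,max}\otimes|S,\mathfrak f|\otimes A$. So assumption 2 of Theorem 4.3 holds. ∎

### 4.3 A space which is not cellular

**Proposition 4.5.** *If $G\neq1$, then there is a $G$-space of bounded geometry which is not cellular. In particular, $\Phi$ is not conservative.*

*Proof.* Let $d:=|G|+1$. Embed $G$ into $SL_d(\mathbb Z)$ by the sum of the regular representation and its determinant. Let $\Gamma\subseteq SL_d(\mathbb Z)$ be the principal congruence subgroup of level $3$. It is torsion-free and has property (T). Fix a finite symmetric generating set of $\Gamma$.

For every prime $p>3$, the group $\Gamma$ surjects onto $SL_d(\mathbb F_p)$, and $G$ injects into it. Let $Y_p$ be the resulting Cayley graph, with edges given by right multiplication and with $G$ acting on the left. Let $X:=\bigsqcup_pY_p$, with infinite distance between different $Y_p$ and with the finite subsets as bornology.

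Let $g\neq1$, and let $\gamma$ be its conjugacy class. Suppose that $x\in Y_p$ satisfies $d(gx,x)\le R$. Then $x^{-1}gx$ is the reduction of some $w\in\Gamma\setminus\{1\}$ of length at most $R$, and $w^{|G|}\equiv1\pmod p$. Since $w^{|G|}\ne1$, this is possible for only finitely many $p$. The same applies to the conjugates of $g$, so every $X_U^\gamma$ is finite.

Restrict controlled Hilbert spaces to $Y_p$ and take the character at $g$. This defines homomorphisms
$$\chi_p\colon K\mathcal X_0^G(X)\to K\mathcal X^G_0(Y_p)\to R(G)\to\mathbb C.$$
Elements of $R(G)\setminus(\gamma)$ act on the target by non-zero scalars, so $\chi:=(\chi_p)_p$ extends to the localization at $(\gamma)$. On classes coming from finite subsets of $X$, the sequence $\chi$ is finitely supported.

By property (T), the $Y_p$ have a uniform spectral gap. The powers of the lazy random walk operator on $\ell^2(X)$ therefore converge in norm to the projection $\Pi$ onto the functions which are constant on each $Y_p$. So $\Pi$ is a norm limit of equivariant controlled operators, and it defines a class in $K\mathcal X^G_0(X)$. On each $Y_p$ its range is the trivial representation, whence $\chi([\Pi])=(1,1,\dots)$.

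Thus the conclusion of Corollary 4.4 fails, and $X$ is not cellular. The counit $L\Phi(X)\to\mathrm{Yo}(X)$ then belongs to $W$ but is not an equivalence. ∎
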